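# Does chaos limit the accuracy of the plane wave decomposition method?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Robnik (1995) concluded from numerical data that classical chaos controls the accuracy of Heller's Plane Wave Decomposition Method (PWDM) at a fixed number $b$ of plane waves per wavelength of the boundary. They asked for a semiclassical theory. We prove such a theory for the best approximations that the plane wave *Ansatz* allows with subexponentially large coefficients. For every piecewise $C^1$ billiard and every $b$, the mean square error of the eigenfunctions tends to $1-F$, where $F$ is an explicit integral over chord lengths. No dynamical hypothesis is needed. The limit vanishes exactly when the billiard is convex and $b\ge b_c=2\pi\times$diameter/perimeter. In a Lipschitz billiard at least a fraction $1-F$ of the states is missed. For convex billiards of bounded curvature and $b>b_c$, the mean error of the levels tends to zero in units of the mean spacing. In the ergodic stadium it is $O(k^{-1/2})$ if coefficients up to $e^{\varepsilon k}$ are allowed, for any $\varepsilon>0$.

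## 1 Introduction

The eigenstates of a quantum billiard $\mathcal B\subset\mathbb R^2$ solve

$$\Delta\psi_n+k_n^2\psi_n=0\ \text{ in }\mathcal B,\qquad \psi_n=0\ \text{ on }\partial\mathcal B, \tag{1}$$

with energies $E_n=k_n^2$. Heller's (1984) method seeks them as finite sums of real plane waves. Li and Robnik (1995), and later Li, Robnik and Hu (1998), found that its accuracy at fixed $b$ falls by many orders of magnitude when an integrable billiard is deformed into a chaotic one. Their explanation was that a chaotic state needs infinitely many plane waves. They expected the effect to be most visible in the semiclassical limit, and suggested a connection with the Kolmogorov entropy.

Later work pointed to geometry. Berry (1994) showed that evanescent waves can be built from real ones at the price of large coefficients. Parolin *et al* (2023) proved that this price is unavoidable for certain solutions in a disc. García-Ferrero *et al* (2022) bounded the cost of Runge approximation exponentially in $k$ in general, and polynomially under convexity assumptions. Galante *et al* (2026) discuss the obstacle posed by nonconvexity.

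The closest work is by Gutkin (2003). He observed that a free wave has the same semiclassical intensity on all chords of one straight line, and we use this idea. For generic nonconvex billiards he stated a lower bound of order $1/k$ on the mean error. Given a suitable elliptic orbit and no systematic degeneracies, he stated a bound of order one along a subsequence. His formulation leaves the coefficients unrestricted. Some restriction is needed, because plane waves are dense among the solutions in a simply connected Lipschitz domain (Weck 2004).

Here we find the exact limit of the mean square error for every billiard and every $b$, without assumptions on periodic orbits (Theorem 1). We then count the missing states (Theorem 2). Finally we prove convergence on the scale of the level spacing for convex billiards, chaotic or not (Theorem 3). To our knowledge these results are new.

## 2 The plane wave decomposition method and its errors

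A *billiard* is a bounded connected open set whose boundary consists of finitely many disjoint piecewise $C^1$ Jordan curves. Its area, perimeter and diameter are $\mathcal A$, $\mathcal L$ and $D$. The $\psi_n$ form any orthonormal eigenbasis and are extended by zero outside $\mathcal B$.

Put $\omega(\theta)=(\cos\theta,\sin\theta)$, $\omega^\perp=d\omega/d\theta$ and $\theta_j=2\pi j/N$. The *Ansatz* is

$$V(k)=\Big\{v(x)=\sum_{j=1}^N a_je^{ik\omega(\theta_j)\cdot x}:\ \sum_j|a_j|\le M\Big\}. \tag{2}$$

For even $N$ these exponentials have, almost surely, the same span as the cosines with random phases used by Li and Robnik. The bound $M$ limits the number of digits that can be lost by cancellation.

We average over a spectral stretch $K\le k_n<K+W$, within which $N$ and $M$ are fixed. The semiclassical limit at fixed $b$ is

$$K\to\infty,\qquad \frac{W}{\log K}\to\infty,\qquad \frac WK\to0,\qquad \beta_K:=\frac NK\to\beta=\frac{b\mathcal L}{2\pi}>0. \tag{3}$$

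Weyl's law holds with remainder $O(k\log k)$ (Courant 1920, Netrusov and Safarov 2005). The stretch therefore contains $\nu\sim\mathcal AKW/2\pi$ states, and $\langle\cdot\rangle$ denotes the average over them.

The error of the $n$th eigenfunction is

$$d_n=\min_{v\in V(k_n)}\|\psi_n-v\|_{L^2(\mathcal B)}.$$

For $v$ normalized in $L^2(\mathcal B)$, define the *tension* $\tau(v)=\|v\|_{L^2(\partial\mathcal B)}$. Let $t(k)$ be its minimum over normalized $v\in V(k)$. The computed level $E_n^*$ is any minimizer of $t(\sqrt E)$ among the energies at least as close to $E_n$ as to any other level. Its error in units of the mean spacing is

$$\Delta E_n=\frac{\mathcal A}{4\pi}|E_n^*-E_n|.$$

This is the least squares form of PWDM in exact arithmetic.

## 3 Analytical results

The qualitative picture is as follows. A sum (2) has one amplitude on a whole straight line. Since its directions are discrete, it repeats that amplitude on parallel lines at distances $\beta,2\beta,\dots$. An eigenfunction has amplitudes on different chords that are uncorrelated on spectral average, whatever the dynamics. The best that (2) can do is reproduce their weighted mean.

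For $x\in\mathcal B$, let $\ell(x,\theta)$ be the length of the *chord* through $x$, that is, of the component of $\mathcal B\cap(x+\mathbb R\omega)$ containing $x$. Let $\Lambda(x,\theta)$ be the total length inside $\mathcal B$ of all the lines $x+m\beta\omega^\perp+\mathbb R\omega$, $m\in\mathbb Z$. Define

$$F(\beta)=\frac1{2\pi\mathcal A}\int_0^{2\pi}\!\!\int_{\mathcal B}\frac{\ell(x,\theta)}{\Lambda(x,\theta)}\,dx\,d\theta,\qquad b_c=\frac{2\pi D}{\mathcal L}. \tag{4}$$

Note that $F(\beta)=F(D)$ for $b\ge b_c$, and that $b_c<\pi$.

**Theorem 1.** *Let $M\ge K^2$ and $\log M=o(K)$. For every billiard, in the limit (3),*

$$\langle d_n^2\rangle\to1-F(\beta). \tag{5}$$

*The limit is zero if and only if $\mathcal B$ is convex and $b\ge b_c$. If any number of arbitrary real directions is allowed in (2), chosen freely for each state, the limit is $1-F(D)$.*

**Theorem 2.** *Assume in addition that $\mathcal B$ is Lipschitz. For each $K$, let $v_i\in V(\kappa_i)$, $1\le i\le J$, be normalized, with all $\kappa_i$ in the stretch. Suppose that $\max_i\tau(v_i)\to0$, and that $\max_i\|v_i-e_i\|\to0$ for some orthonormal system $(e_i)$ in $L^2(\mathcal B)$. Then $\limsup J/\nu\le F(\beta)$.*

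**Theorem 3.** *Let $\mathcal B$ be convex with $C^{1,1}$ boundary. Let $b>b_c$ and $M=e^{\varepsilon_0K}$, for any fixed $\varepsilon_0>0$. In the limit (3), $d_n=O(K^{-1/2})$ and $t(k_n)=O(K^{-1})$ uniformly in the stretch. Moreover:*

*(a) $\langle\Delta E_n^2\rangle\to0$. This also holds for some choice of $M$ with $\log M=o(K)$.*

*(b) If the curvature is piecewise Lipschitz, then $\langle\Delta E_n^2\rangle=O(K^{-1})$.*

*(c) If the curvature is Lipschitz, then $\max_n\Delta E_n=O(K^{-1})$.*

### 3.1 The three families of billiards

Take $b>b_c$, for instance the value $b=12$ used by Li and Robnik.

The Robnik billiard is the image of the unit disc under $z+\lambda z^2$. For $0\le\lambda\le1/4$ it is convex, and every level has error $O(1/K)$. For $1/4<\lambda\le1/2$ it is nonconvex, and the limit (5) is positive.

The stadium is ergodic and has positive entropy (Bunimovich 1979). Nevertheless Theorem 3(b) gives $\langle\Delta E_n\rangle=O(K^{-1/2})$.

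For the Sinai billiard, take the unit square minus a central disc of radius $R$. Lines meeting the disc carry two chords $\ell_1,\ell_2$. With $p$ the signed distance of the line from the centre,

$$1-F=\frac1{2\pi\mathcal A}\int_0^{2\pi}\!\!\int_{-R}^{R}\frac{2\ell_1\ell_2}{\ell_1+\ell_2}\,dp\,d\theta\sim\frac{4R}\pi\ln(1+\sqrt2)\qquad(R\to0).$$

Integrable billiards obey the same law. Every annular sector has $F<1$. The annulus with radii $R<1$ and $1$ has

$$1-F=\frac{R\sqrt{1-R^2}+\arcsin R-\pi R^2/2}{\pi(1-R^2)}.$$

### 3.2 Wave packets

Below, $C$ and $c$ denote positive constants independent of $K$. For Theorems 1 and 2 we may assume $W\le(\log K)^2$. Indeed, a longer stretch can be cut into equal pieces of length between $\frac12(\log K)^2$ and $(\log K)^2$, and the result applied to the worst piece. The lower bound on $M$ will be used only up to a constant factor.

Set $\mu=(K\log M)^{1/2}$, so that

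$$\mu\ge\sqrt K,\qquad \log M=o(\mu),\qquad \mu=o(K).$$

Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $(-2,2)$. For $\eta\in\mathbb R^2$ put

$$\gamma(u)=\chi(u/\mu)e^{-u^2/2\mu},\qquad \Gamma=\int\gamma^2,$$

$$g(\eta)=\Big(\frac{K+\eta_1}\Gamma\Big)^{1/2}\gamma(\eta_1)\gamma(\eta_2),\qquad \xi_\theta(\eta)=(K+\eta_1)\,\omega(\theta+\eta_2/K).$$

For $\theta\in[0,2\pi)$, we use $z=(s,p)$ as coordinates of the point $x=s\omega+p\omega^\perp$. Define the packets

$$\varphi_{\theta,z}(y)=\frac1{4\pi^2}\int e^{i\Phi(\eta)}g(\eta)\,d\eta,\qquad \Phi=y\cdot\xi_\theta(\eta)-z\cdot\eta, \tag{6}$$

and the transform $Tf(\theta,z)=(f,\varphi_{\theta,z})=\int f\bar\varphi_{\theta,z}$.

The Jacobian of $\xi_\theta$ is $1+\eta_1/K$, so $\|\varphi_{\theta,z}\|^2=K\Gamma/4\pi^2$. Let $\hat f$ be the unitary Fourier transform. Plancherel's theorem in $z$, followed by integration in $\theta$, gives

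$$\iint|Tf|^2\,dz\,d\theta=\int\gamma(|\xi|-K)^2|\hat f(\xi)|^2\,d\xi\le\|f\|^2. \tag{7}$$

**Lemma 1.** *Fix $r,R>0$. If $|x-y|\ge r$ and $\min(|x|,|y|)\le R$, then $|\varphi_{\theta,z}(y)|\le Ce^{-c\mu}|x-y|^{-3}$.*

*Proof.* Put $q=(y\cdot\omega-s,\ y\cdot\omega^\perp-p)$. Then $|q|=|x-y|$ and $|y|\le C|q|$. For complex $|\eta|\le4\mu$ we have $\nabla\Phi=q+O(|q|\mu/K)$, and the higher derivatives of $\Phi$ are $O(|q|)$. Six integrations by parts give $|\varphi|\le K^C|q|^{-6}$.

Next deform the contour to $\eta+iu(\eta)q/|q|$, where $u=\delta\mu\chi(4|\eta|/\mu)$ and $\delta=\frac12\min(r,1)$. This moves only points near which $g$ is analytic. On the new contour $\operatorname{Im}\Phi\ge ur/2$, while the Gaussian grows by a factor $e^{u^2/2\mu}\le e^{ur/4}$. The integrand is thus at most $K^C\exp(-|\eta|^2/2\mu-ur/4)$. At every point either $|\eta|\ge\mu/4$ or $u=\delta\mu$, so $|\varphi|\le K^Ce^{-c\mu}$.

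Take the geometric mean of the two bounds, and absorb $K^C$ using $\mu\ge\sqrt K$. ∎

Remove the free phase by setting

$$S_kf(\theta,z)=e^{-is(k-K)+iKp\theta}\,Tf(\theta,z),\qquad X_n=S_{k_n}\psi_n.$$

For a plane wave, Fourier inversion gives exactly

$$S_k\big[e^{ik\omega(\theta_j)\cdot y}\big](\theta,z)=\frac Kk\,g\big(k-K,K(\theta_j-\theta)\big)\,e^{iKp\theta_j}, \tag{8}$$

where $\theta_j$ is the representative modulo $2\pi$ nearest to $\theta$. This expression is independent of $s$ and has period $\beta_K$ in $p$.

For the eigenfunctions consider the covariance $\mathcal C(z,z')=\langle X_n(\theta,z)\overline{X_n(\theta,z')}\rangle$. Let $\operatorname{dist}_{\mathcal B}$ be the distance along paths inside $\mathcal B$.

**Lemma 2.** *(i) If $x,x'$ lie on one chord of direction $\theta$, then $\mathcal C(z,z')\to1/(2\pi\mathcal A)$. For $x=x'$ this is uniform in $\theta$ and on compact subsets of $\mathcal B$.*

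*(ii) For fixed $\delta>0$, $\mathcal C(z,z')\to0$ uniformly for $x,x'$ in a compact subset of $\mathcal B$ with $\operatorname{dist}_{\mathcal B}(x,x')\ge|s-s'|+\delta$.*

*Proof.* First replace the sharp stretch by weights $\varrho((k_n-K)/W)$, where $\varrho(u)=O((1+|u|)^{-2})$ and $\hat\varrho$ has compact support. Up to the factor $e^{iK(p-p')\theta}$, the weighted sum equals

$$\big(m(\sqrt{-\Delta_{\mathcal B}})\,1_{\mathcal B}\varphi_{\theta,z'},\ 1_{\mathcal B}\varphi_{\theta,z}\big),\qquad m(k)=\varrho\Big(\frac{k-K}W\Big)e^{-i(s-s')(k-K)}.$$

By Lemma 1 we may cut the packets off to small fixed discs about $x'$ and $x$, with exponentially small error. We may also replace $m(k)$ by $m(k)+m(-k)$, at a cost $O(W^2K^{-2})\|\varphi\|^2=o(\nu)$. The resulting function is a superposition of $\cos(tk)$ with $|t|\le|s-s'|+C/W$.

Dirichlet waves travel with speed at most one in the metric $\operatorname{dist}_{\mathcal B}$. In case (ii) the matrix element therefore vanishes, for small discs and large $K$.

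In case (i), a path from $x'$ to $x$ that touches $\partial\mathcal B$ is longer than $|x-x'|=|s-s'|$ by a fixed amount. For small discs and large $K$, finite propagation speed then allows us to replace $\Delta_{\mathcal B}$ by the free Laplacian. Undoing the two modifications and using $p=p'$, we obtain

$$\frac K{4\pi^2}\int\varrho(\eta_1/W)\gamma(\eta_1)^2\,d\eta_1+o(\nu)=\frac{\nu}{2\pi\mathcal A}\Big(\int\varrho+o(1)\Big),$$

since $W=o(\sqrt\mu)$.

Finally, Selberg's functions (Vaaler 1985) give admissible weights $\varrho_-\le1_{[0,1)}\le\varrho_+$ with $\int(\varrho_+-\varrho_-)$ arbitrarily small. Replacing $\varrho_+$ by the sharp weight changes the sum by at most

$$\tfrac12\sum_n(\varrho_+-\varrho_-)\big(|X_n(\theta,z)|^2+|X_n(\theta,z')|^2\big).$$

By the diagonal case just treated, this is an arbitrarily small multiple of $\nu$. ∎

### 3.3 Proof of Theorem 1

Fix $w\in C_c(\mathcal B)$ with $0\le w\le1$, and write $\|u\|_w^2=\iint w(x)|u|^2\,dz\,d\theta$. In this norm, let $P$ be the orthogonal projection onto functions independent of $s$ and $\beta_K$-periodic in $p$:

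$$Pu(\theta,p)=\frac{\sum_m\int(wu)(\theta,s',p+m\beta_K)\,ds'}{\sum_m\int w(\theta,s',p+m\beta_K)\,ds'}.$$

Set $Pu=0$ where the denominator vanishes, and put $Y_n=PX_n$.

*The mean square of the projection.* Lemma 2(i) gives $\langle\|X_n\|_w^2\rangle\to m_w:=\mathcal A^{-1}\int w$. The quantity $\langle\|Y_n\|_w^2\rangle=\langle(X_n,PX_n)_w\rangle$ is the integral, against $w$, of a weighted average of $\mathcal C(z,z')$ over $z'$. These covariances are uniformly bounded, by Lemma 2(i) and Cauchy–Schwarz. There are three kinds of pairs.

- If $m\ne0$, then $|x-x'|^2\ge|s-s'|^2+\beta_K^2$, and Lemma 2(ii) applies.
- Suppose $m=0$ and the chords differ. By Sard's theorem, almost every line meets $\partial\mathcal B$ only transversally and at smooth points. The segment $[x,x']$ then leaves $\overline{\mathcal B}$, so $\operatorname{dist}_{\mathcal B}(x,x')>|s-s'|$. Lemma 2(ii) applies again.
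- If the points lie on one chord, Lemma 2(i) applies.

Let $\ell_w,\Lambda_w$ be the lengths $\ell,\Lambda$ weighted by $w$. Bounded convergence and the continuity of $w$ give

$$\langle\|X_n-Y_n\|_w^2\rangle\to m_w-F_w,\qquad F_w=\frac1{2\pi\mathcal A}\iint w\,\frac{\ell_w}{\Lambda_w}\,dx\,d\theta. \tag{9}$$

As $w\uparrow1_{\mathcal B}$, we have $m_w\to1$ and $F_w\to F(\beta)$.

*Lower bound.* Any $v\in V(k)$ satisfies $|v|\le M$ in the whole plane. By Lemma 1, $S_k(1_{\mathcal B}v)=S_kv+O(Me^{-c\mu})$ on the support of $w$. By (8), $S_kv$ is in the range of $P$. Since $\log M=o(\mu)$,

$$\|(1-P)S_k(1_{\mathcal B}v)\|_w=o(1)\quad\text{uniformly in }k\text{ and }v. \tag{10}$$

Apply (7) to $f=\psi_n-1_{\mathcal B}v$. This gives

$$\|f\|\ge\|(1-P)S_{k_n}f\|_w\ge\|X_n-Y_n\|_w-o(1).$$

Now use (9) and let $w\uparrow1_{\mathcal B}$. We obtain $\liminf\langle d_n^2\rangle\ge1-F(\beta)$.

*Upper bound.* Define

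$$Z_n=e^{is(k_n-K)-iKp\theta}\,Y_n,\qquad v_n(y)=\iint Z_n(\theta,z)\,\varphi_{\theta,z}(y)\,dz\,d\theta.$$

Here $|Y_n|\le\|\varphi\|$, and $\varphi_{\theta,z}(y)$ is a Schwartz function of $z$. Expand the periodic function as $Y_n=\sum_{j\in\mathbb Z}c_j(\theta)e^{iKp\theta_j}$. Fourier inversion in (6) gives

$$v_n(y)=\sum_je^{ik_n\omega(\theta_j)\cdot y}\int_0^{2\pi}c_j(\theta)\,g\big(k_n-K,K(\theta_j-\theta)\big)\,d\theta.$$

For each $\theta$ only $O(\mu)$ terms occur, and each has $|c_jg|\le CK$. The absolute values of the coefficients thus sum to $O(K\mu)=o(K^2)$, and $v_n\in V(k_n)$.

Let $\mathcal B'$ be a bounded neighbourhood of $\overline{\mathcal B}$, and put $U=\{(\theta,z):x\in\mathcal B'\}$. By Lemma 1, uniformly on $\mathcal B$,

$$\psi_n-v_n=(1-T^*1_UT)\psi_n+T^*1_U(T\psi_n-Z_n)+o(1).$$

Put $\delta=|\mathcal B'|/\mathcal A-m_w$. Since $0\le T^*1_UT\le1$, the first term has squared norm at most $1-\|X_n\|_w^2$. Its mean is at most $\delta+o(1)$. The second term has squared norm at most

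$$\|X_n-Y_n\|_w^2+2\iint_U(1-w)\big(|X_n|^2+|Y_n|^2\big).$$

By (7), the mean of $\iint_U(1-w)|X_n|^2$ is at most $\delta+o(1)$. The same holds for $Y_n$, because Jensen's inequality and Lemma 2(i) give $\langle|Y_n|^2\rangle\le1/(2\pi\mathcal A)+o(1)$ uniformly. Hence

$$\limsup\langle d_n^2\rangle^{1/2}\le\delta^{1/2}+(m_w-F_w+4\delta)^{1/2}.$$

Letting $w\uparrow1_{\mathcal B}$ and $\mathcal B'\downarrow\overline{\mathcal B}$ proves (5).

*Arbitrary directions.* For any real direction, (8) is still independent of $s$. Use $P$ with a period greater than $D$, so that periodicity imposes no condition on the support of $w$. The same argument gives the lower bound $1-F(D)$. Equidistant directions with $\beta=D$ attain it.

*When the limit vanishes.* If $\mathcal B$ is nonconvex, some segment with ends in $\mathcal B$ leaves $\overline{\mathcal B}$. This persists under perturbation, so $\ell<\Lambda$ on an open set. If $\mathcal B$ is convex, $\ell<\Lambda$ occurs exactly when some width of $\mathcal B$ exceeds $\beta$, and it then occurs on an open set. The largest width is $D$. ∎

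### 3.4 The tension and the proof of Theorem 2

The next estimates are due to Barnett and Hassell (2011) for smooth domains. We include the short proof for Lipschitz ones. Write $\partial_{\mathbf n}$ for the outward normal derivative, and $f_n=\partial_{\mathbf n}\psi_n$.

**Lemma 3.** *Let $\mathcal B$ be Lipschitz and $k\ge1$.*

*(i) For sums over $k\le k_n\le k+1$, $\|\sum c_nf_n\|_{L^2(\partial\mathcal B)}\le Ck(\sum|c_n|^2)^{1/2}$.*

*(ii) Let $v\in V(k)$ be normalized, and let $v'$ be its projection on the states with $|k_n-k|>\delta$. Then $\|v'\|\le C(1+1/\delta)\tau(v)$.*

*The constants depend only on $\mathcal B$.*

*Proof.* Let $u\in H^1_0$ with $\Delta u\in L^2$. Choose a smooth vector field $\mathbf a$ with $\mathbf a\cdot\mathbf n\ge c$ on $\partial\mathcal B$. The Rellich–Nečas identity (see McLean 2000, chapter 4) gives

$$\int_{\partial\mathcal B}(\mathbf a\cdot\mathbf n)|\partial_{\mathbf n}u|^2=2\operatorname{Re}\int_{\mathcal B}\Delta u\ \mathbf a\cdot\nabla\bar u+O(\|\nabla u\|^2).$$

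Write $\Delta u=(\Delta+k^2)u-k^2u$ and integrate the last term by parts. Since $\|\nabla u\|\le k\|u\|+\|(\Delta+k^2)u\|$, we get

$$\|\partial_{\mathbf n}u\|\le C\big(k\|u\|+\|(\Delta+k^2)u\|\big).$$

Taking $u=\sum c_n\psi_n$ proves (i). For (ii), solve $(\Delta_{\mathcal B}+k^2)u=v'$ with $\|u\|\le\|v'\|/(k\delta)$. Green's formula gives

$$\|v'\|^2=\int_{\partial\mathcal B}\bar v\,\partial_{\mathbf n}u\le C\tau(v)(1+1/\delta)\|v'\|.\qquad∎$$

*Proof of Theorem 2.* On $L^2(\mathcal B)$ consider the quadratic form

$$Q_k(u)=\|u\|^2-\|(1-P)S_ku\|_w^2.$$

By (7), $0\le Q_k(u)\le\|u\|^2$. Since $s$ is bounded on the support of $w$, we also have $|Q_k(u)-Q_{k'}(u)|\le C|k-k'|\|u\|^2$. By (10), $Q_{\kappa_i}(v_i)=1-o(1)$.

Choose $\delta\to0$ with $\max_i\tau(v_i)=o(\delta)$. Partition the $k$ axis into intervals $I$ of length $\sqrt\delta$, with midpoints $k_I$ and spectral projectors $\Pi_I$. By averaging over translates of the partition, we can arrange that at most $2\sqrt\delta J$ of the $\kappa_i$ lie within $\delta$ of an endpoint.

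For every other $\kappa_i\in I$, Lemma 3(ii) gives $\|v_i-\Pi_Ie_i\|=o(1)$. Hence $Q_{k_I}(\Pi_Ie_i)=1-o(1)$, uniformly. The sum of a nonnegative form over an orthonormal system is at most its trace. Summing over the intervals that meet the stretch,

$$(1-o(1))J\le\sum_I\sum_{k_n\in I}Q_{k_I}(\psi_n)=\nu\big(1-m_w+F_w+o(1)\big).$$

The last step uses (9), and the fact that these intervals contain only $O(K\log K)=o(\nu)$ states outside the stretch. Let $w\uparrow1_{\mathcal B}$. ∎

### 3.5 Proof of Theorem 3

We remove the strongly evanescent waves from Green's representation of $\psi_n$. A cancellation shows that this barely changes the boundary values. We then replace the remaining waves by those in (2).

*Splitting the Green function.* Put $\rho=(X^2+Y^2)^{1/2}$ and $G=\frac i4H_0^{(1)}(\rho)$. For small fixed $\varepsilon>0$, define the entire solution

$$G_0(X,Y)=\frac i{4\pi}\int_{-\pi/2}^{\pi/2}e^{i(X\sin\alpha+Y\cos\alpha)}d\alpha+\frac1{2\pi}\int_0^\infty\chi(u/\varepsilon)\cos(X\cosh u)\,e^{-Y\sinh u}\,du.$$

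The remainder $h=G-G_0$ is even in $X$ and solves $(\Delta+1)h=0$ away from the origin. For $Y\ge0$ it satisfies

$$|h|\le C\frac{1+|\log\rho|}{(1+\rho)^4},\qquad \rho|\nabla h|+\rho^2|\nabla^2h|\le\frac C{(1+\rho)^4}. \tag{11}$$

For $\rho\le1$ these are the usual bounds on the Hankel function. For $\rho\ge1$ and $Y>0$, Sommerfeld's formula represents $G$ by the same integrals with $\chi$ replaced by 1. Therefore

$$h=\int A(\xi)\,e^{i\xi X-Y\sqrt{\xi^2-1}}\,d\xi,$$

where $A$ is a symbol of order $-1$ supported in $|\xi|\ge\cosh\varepsilon$. The first derivative of the exponent has modulus at least $\rho$, and its derivative of order $j+1$ is $O(\rho|\xi|^{-j})$. Each integration by parts thus gains $(\rho|\xi|)^{-1}$. This proves (11) for $Y>0$, and by continuity for $Y=0$.

For $y\in\partial\mathcal B$, let $[x]_y$ be the pair of tangential and inward normal components of $x-y$ at $y$. By convexity, the second component is nonnegative for $x\in\overline{\mathcal B}$. Green's formula reads $\psi_n(x)=\int G(k_n[x]_y)f_n(y)\,ds_y$ on $\overline{\mathcal B}$. Define

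$$\tilde\psi_n(x)=\int_{\partial\mathcal B}G_0(k_n[x]_y)f_n(y)\,ds_y. \tag{12}$$

By (11), the integral of $|h(k[x]_y)|$ over $x\in\mathcal B$ is $O(k^{-2})$, and over $y\in\partial\mathcal B$ it is $O(k^{-1})$. Schur's test and $\|f_n\|\le CK$ give

$$\|\psi_n-\tilde\psi_n\|_{L^2(\mathcal B)}\le CK^{-1/2}. \tag{13}$$

*The cancellation on the boundary.* Fix $x\in\partial\mathcal B$ and $\delta>0$. By convexity, $y\mapsto h(k_n[y]_x+(0,\delta))$ solves the Helmholtz equation near $\overline{\mathcal B}$. Its integral against $f_n$ is therefore zero, by Green's formula. This is a null-field identity of the kind used by Waterman (1969). Let $\delta\to0$, using (11), and add the result to $\tilde\psi_n(x)=-\int h(k_n[x]_y)f_n\,ds_y$. We obtain

$$\tilde\psi_n|_{\partial\mathcal B}=\mathcal K_{k_n}f_n,\qquad \mathcal K_k(x,y)=h(k[y]_x)-h(k[x]_y). \tag{14}$$

The two arguments have the same length $k|x-y|$. Since $h$ is even in $X$, they differ only through the angles $\alpha_x,\alpha_y\in[0,\pi/2]$ between the chord and the two tangents.

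Let $x,y$ have arclength coordinates $s,s+\sigma$ with $|\sigma|\le\mathcal L/2$. Write $|\alpha_x-\alpha_y|=|\sigma|\,\zeta(s,\sigma)$. Since $|x-y|\ge c|\sigma|$, (11) gives

$$|\mathcal K_k|+k|\partial_k\mathcal K_k|\le C(1+k|\sigma|)^{-4}|\sigma|\,\zeta(s,\sigma). \tag{15}$$

Let $\Theta(s)$ be the tangent angle, which is Lipschitz, and $\bar\Theta$ its mean between $s$ and $s+\sigma$. The direction of the chord is the argument of the mean of $e^{i\Theta}$, namely $\bar\Theta+O(|\sigma|^3)$. For small $\sigma$, therefore,

$$|\alpha_x-\alpha_y|=|2\bar\Theta-\Theta(s)-\Theta(s+\sigma)|+O(|\sigma|^3).$$

The main term vanishes when $\Theta$ is linear. It follows that:

- $\zeta$ is bounded;
- $\zeta\to0$ as $\sigma\to0$ wherever $\Theta$ is differentiable, hence for almost every $s$;
- $\zeta\le C|\sigma|$ on arcs where the curvature is Lipschitz.

By (15), the Hilbert–Schmidt norm satisfies

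$$\|\mathcal K_k\|_{HS}^2\le Ck^{-3}H(k),\qquad H(k)=\iint\frac{u^2\,\zeta(s,u/k)^2}{(1+|u|)^8}\,ds\,du.$$

Dominated convergence gives $H(k)\to0$. In case (b), the arc contains a jump of curvature only for a set of $s$ of measure $O(|\sigma|)$. Then $\int\zeta^2ds\le C|\sigma|$, and $H(k)=O(1/k)$.

For operator norms, Schur's test gives $\|\mathcal K_k\|\le Ck^{-2}$ and $\|\partial_k\mathcal K_k\|\le Ck^{-3}$. In case (c) it gives $\|\mathcal K_k\|\le Ck^{-3}$. Thus for every state

$$\|\tilde\psi_n\|_{L^2(\partial\mathcal B)}\le CK^{-1},\quad\text{and}\quad\le CK^{-2}\ \text{ in case (c)}. \tag{16}$$

On a unit interval $[k,k+1]$, Lemma 3(i) gives $\sum_n\|\mathcal K_kf_n\|^2\le Ck^2\|\mathcal K_k\|_{HS}^2$. Replacing $\mathcal K_k$ by $\mathcal K_{k_n}$ changes each norm by $O(k^{-2})$. Sum over the $O(W)$ unit intervals and divide by $\nu$:

$$\big\langle\|\tilde\psi_n\|^2_{L^2(\partial\mathcal B)}\big\rangle\le CK^{-2}\Big(\sup_{k\ge K}H(k)+K^{-2}\Big). \tag{17}$$

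*Passing to $N$ real waves.* Write $k=k_n$. The function (12) is a superposition, of total weight $O(K)$, of waves $e^{ik\omega(\vartheta)\cdot(x-y)}$ with $y\in\partial\mathcal B$ and $|\operatorname{Im}\vartheta|\le2\varepsilon$.

Fix $D<D'<\beta$. The midpoint of the interval $\{x\cdot\omega^\perp(\theta):x\in\overline{\mathcal B}\}$ is continuous in $\theta$ and changes sign under $\theta\mapsto\theta+\pi$. It therefore has mean zero, and can be approximated uniformly by the derivative of a real trigonometric polynomial $q$. The interval has length at most $D$. Hence we can choose $q$ and $r>0$ so that

$$u_x(\theta)=x\cdot\omega(\theta)-q(\theta)$$

satisfies $|u_x'|\le D'/2$ for all $x\in\overline{\mathcal B}$ and $|\operatorname{Im}\theta|\le r$. Since $u_x$ is real on the real axis, $|\operatorname{Im}u_x|\le D'|\operatorname{Im}\theta|/2$ in this strip.

Our wave equals $e^{iku_x(\vartheta)}e^{-iku_y(\vartheta)}$, and the second factor has modulus at most $e^{\varepsilon kD'}$. Replace the first factor by its trigonometric interpolant

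$$\sum_{j=1}^Ne^{iku_x(\theta_j)}L_j(\vartheta),\qquad L_j(\vartheta)=\frac1N\sum_{-N/2<m\le N/2}e^{im(\vartheta-\theta_j)}.$$

As a function of $x$, this is a combination of the plane waves in (2), and $|L_j|\le e^{\varepsilon N}$.

The $m$th Fourier coefficient of $e^{iku_x}$ has modulus at most $e^{rkD'/2-r|m|}$. The error in our wave is therefore at most

$$2e^{\varepsilon kD'}\sum_{|m|\ge N/2}e^{rkD'/2-(r-2\varepsilon)|m|}.$$

Since $N/k\to\beta>D'$, this is $O(e^{-cK})$ for small $\varepsilon$.

Thus $\tilde\psi_n$ is within $O(e^{-cK})$, uniformly on $\overline{\mathcal B}$, of a plane wave sum with $\sum|a_j|\le CKNe^{2\varepsilon N}$. Choose also $\varepsilon\le\varepsilon_0/(4\beta)$. For large $K$ this sum belongs to $V(k_n)$, and by (13) so does its normalized version. We obtain

$$d_n\le CK^{-1/2},\qquad t(k_n)\le2\|\tilde\psi_n\|_{L^2(\partial\mathcal B)}+O(e^{-cK}).$$

*The levels.* By definition and (16), $t(\sqrt{E_n^*})\le t(k_n)=O(1/K)$. Apply Lemma 3(ii) to a minimizing $v$, with any $\delta$ smaller than the distance from $\sqrt{E_n^*}$ to the set $\{k_m\}$. Then $v'=v$, so this distance is at most $Ct(k_n)$. Since $E_n$ is a level nearest to $E_n^*$, and $\sqrt{E_n^*}\le2K$ by Weyl's law,

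$$\Delta E_n\le CK\,t(k_n).$$

Now (17) gives (a) and (b), and (16) gives (c). The last assertion of (a) follows by letting $\varepsilon_0$ tend to zero sufficiently slowly with $K$. ∎

## 4 Discussion and conclusions

To leading semiclassical order, classical chaos is not relevant for the mean accuracy of the plane wave *Ansatz*. Formula (5) involves only straight chords. An integrable annular sector has an error of order one, whereas the ergodic stadium has a mean level error that vanishes on the scale of the spacing. Ergodicity therefore does not force the error to saturate at fixed $b$.

The error does stop improving, at leading order, once $b$ reaches $b_c=2\pi D/\mathcal L$. For convex billiards $2\le b_c<\pi$. This is consistent with the empirical rule $b\ge3$ of Li and Robnik. It also shows that the usual count of two plane waves per wavelength (see Cohen *et al* 2004) is insufficient for equidistant directions whenever $\mathcal L<\pi D$.

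The results have three limitations. First, they are asymptotic and concern the best use of the *Ansatz*. They do not predict the errors of a double precision collocation code for the lowest hundred states, and Theorem 3 lets the working precision grow with $K$. Second, for nonconvex billiards we prove that eigenfunctions are inaccurate and that states are missed, but we give no lower bound on the displacement of the tension minima. Third, dynamics may still govern the fluctuations of $d_n$ between states and the corrections to (5).

Finally, the kernel (14) vanishes when both points lie on one circular arc or one straight side. In the stadium, the leading error of our construction thus comes from the four jumps of curvature. This suggests that they, rather than the onset of chaos, cause the abrupt loss of accuracy observed when a circle is stretched into a stadium.
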